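\documentclass[12pt]{article}
\usepackage[top=72pt,bottom=96pt,left=72pt,right=72pt]{geometry}
\usepackage{amsmath,amssymb}
\def\a{\mathfrak{a}}
\def\e{\mathfrak{e}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\z{\mathfrak{z}}
\def\gl{\mathfrak{gl}}
\def\M{\mathfrak{M}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\D{\mathsf{D}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\End{\mathrm{End}\,}
\def\id{\mathrm{id}}
\def\im{\mathrm{im}\,}
\def\tr{\mathrm{tr}\,}
\def\qed{\hfill\ensuremath{\Box}\par\medskip}
\def\proof{\noindent\textbf{Proof:}\quad}
\def\step#1{\par\smallskip\noindent\textit{#1}\ }
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
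\begin{document}
\title{Optimal Equations for the Moduli Space\\ of Affine Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
 \textbf{Abstract}
 \\[11pt]
 \parbox{412pt}{%
  Weingart's variety of affine homogeneous spaces of dimension $n$ is defined by the Bianchi identities and a sequence of equations indexed by $r\geq0$. We prove that for all sufficiently large $n$ the equations with $r\leq3n-10$ suffice, and that the last of them cannot be omitted, not even for torsion free connections. Likewise the maximal Singer invariant of an affine homogeneous space is exactly $3n-10$. In every dimension $n\geq4$ both numbers lie between $3n-10$ and $3n-2$.}
 \\[11pt]
 \textbf{MSC2020:\quad 53C30;\ 53B05}
\end{center}

\section{Introduction}
 Finitely many covariant derivatives of curvature and torsion in one point determine a homogeneous space locally, and finitely many algebraic conditions decide whether given data belong to such a space. In this article we determine the precise number of these conditions for affine connections of large dimension, in the algebraic setting of Weingart \cite{w}.

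 A connection--curvature--torsion triple on a real vector space $V$ of dimension $n$ is an element
 $$
  (A,R,T)\;\in\;(V^*\otimes\End V)\times(\Lambda^2V^*\otimes\End V)\times(\Lambda^2V^*\otimes V).
 $$
 Let $\star$ denote the action of $\End V$ on tensors. The formal covariant derivative of a tensor $S$ is $(\nabla S)_y:=A_y\star S$. We abbreviate
 $$
  \{x,y\}:=A_xy-A_yx-T(x,y),\qquad Q_{x,y}:=[A_x,A_y]-A_{\{x,y\}},\qquad W:=Q-R.
 $$
 According to \cite[Theorem 4.8]{w}, a triple comes from a formal affine homogeneous space if and only if it satisfies the Bianchi identities
 $$
  \sum_{\mathrm{cyclic}}\Big((\nabla T)_x(y,z)+T(T(x,y),z)-R_{x,y}z\Big)=0,
  \qquad
  \sum_{\mathrm{cyclic}}\Big((\nabla R)_{x;y,z}+R_{T(x,y),z}\Big)=0
 $$
 and for every $r\geq0$ the equations
 \begin{equation}\tag{$\mathrm{E}_r$}
  W_{x,y}\star\nabla^rT\;=\;0,\qquad W_{x,y}\star\nabla^rR\;=\;0\qquad\text{for all }x,y\in V.
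 \end{equation}
 The set of solutions is the coarse moduli space $\M(\gl\,V)$. Let $\h_r\subset\End V$ be the joint stabilizer of all $\nabla^jT$ and $\nabla^jR$ with $j\leq r$, and put $\h_{-1}:=\End V$. The least $s$ with $\h_s=\h_{s+1}$ is the Singer invariant of the triple. Estimating it by $\dim\End V$, Weingart notes that the equations with $r\leq n^2$ suffice, and he expects the true growth to be linear. We find the optimal bound:

 \medskip\noindent
 \textbf{Theorem \ref{main} (Optimal Equations and Maximal Singer Invariant)}\\
 \textit{Let $N(n)$ be the least $N\geq0$ such that the Bianchi identities and $(\mathrm E_0),\ldots,(\mathrm E_N)$ define the set $\M(\gl\,V)$, and let $S(n)$ be the maximal Singer invariant of a point of $\M(\gl\,V)$. There is an $n_0$ such that
 $$
  N(n)\;=\;S(n)\;=\;3n-10\qquad\text{for all }n\geq n_0.
 $$
 For every $n\geq4$ both numbers lie between $3n-10$ and $3n-2$. The same statements hold if only triples with $T=0$ are considered.}

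 \medskip
 We have not computed the threshold $n_0$, and the exact values below it remain open. The theorem concerns the set of real solutions, not the ideal generated by the equations.

 The filtration $\h_\bullet$ is due to Singer \cite{s}. His homogeneity theorem was extended to affine connections by Opozda \cite{o} and to Cartan geometries by Pecastaing \cite{p}. The published bounds for general affine connections known to us count dimensions of Lie algebras and are quadratic in $n$. For Riemannian metrics Gromov \cite{g} gives the bound $\frac32n-1$, while the examples of Meusers \cite{m}, \cite[Section 6]{w} have Singer invariant $n-4$. Gilkey and Nik\v cevi\'c \cite{gn} constructed inhomogeneous pseudo--Riemannian manifolds which are curvature homogeneous up to order about $\frac n2$.

 Section \ref{sym} recalls the comodule of symbols from \cite{w} and derives the bound $3n-2$. We test symbols on the torsion and Jacobi operators along a geodesic; Jacobi operators were used to estimate Singer invariants by Jentsch \cite{j}. The exact constant requires a structure theory. Section \ref{com} describes pairs of matrices over a differential field which commute to nearly maximal order. In Section \ref{ext} we apply this description to the geodesic flow. A filtration longer than claimed singles out a line and a subspace of codimension two in $V$, and this flag leads to a contradiction. The final Section \ref{exa} constructs the extremal examples.

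\section{Symbols of the Stabilizer Filtration}
\label{sym}
 Throughout $v\otimes\lambda$ is the endomorphism $y\mapsto\lambda(y)v$, we write $\lambda X$ for $\lambda\circ X$, and angular brackets denote spans. Fix a triple and put $\kappa:=(T,R)$. The directional derivatives
 $$
  D_yX\;:=\;(X\star A)_y\;=\;[X,A_y]-A_{Xy}
 $$
 satisfy $(X\star\nabla S)_y=A_y\star(X\star S)+(D_yX)\star S$ for every tensor $S$. This gives the recursion of Meusers and Weingart \cite{m}, \cite[Lemma 4.5]{w}:
 \begin{equation}\label{rec}
  \h_{r+1}\;=\;\{\,X\in\h_r\;|\;D_yX\in\h_r\text{ for all }y\in V\,\},\qquad r\geq0.
 \end{equation}
 In particular the filtration is stationary from its first equality on. We say that $X$ has \emph{order} $r$ if $X\in\h_{r-1}\setminus\h_r$. Expanding the definitions yields two identities, the second of which is taken from \cite[Section 6]{w}:
 \begin{eqnarray}
  D_y[X,H]&=&[D_yX,H]+[X,D_yH]+D_{Hy}X-D_{Xy}H,\label{coc}\\
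  D_yD_wX-D_wD_yX&=&(X\star Q)_{w,y}+D_{\{w,y\}}X-A_{(X\star T)(w,y)}.\label{ric}
 \end{eqnarray}
 For $\zeta=(w,H)\in V\oplus\End V$ put $L_\zeta X:=D_wX+[X,H]$. If $H$ and the values of $W$ lie in $\h_b$, $b\geq0$, the two identities combine to
 \begin{equation}\label{comm}
  D_yL_\zeta X\;\equiv\;L_\zeta D_yX+L_{\zeta'}X+(X\star R)_{w,y}-A_{(X\star T)(w,y)}\quad\bmod\h_{b-1},
 \end{equation}
 where $\zeta':=(\{w,y\}+Hy,\,D_yH+W_{w,y})\in V\oplus\h_{b-1}$.

 \begin{Definition}[Depth of a Triple]
 \hfill\break
  A triple reaches depth $s\geq0$ if it satisfies the Bianchi identities, $W$ takes values in $\h_{s-1}$, and $\h_{s-1}\neq\h_s$.
 \end{Definition}

 \noindent
 The condition on $W$ is equivalent to $(\mathrm E_0),\ldots,(\mathrm E_{s-1})$. A triple reaching depth $s$ reaches all smaller depths. For the rest of this section we consider such a triple. The \emph{symbol} of $X\in\h_{r-1}$, $0\leq r\leq s$, is the homogeneous polynomial map
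 $$
  \sigma_r(X):\quad x\;\longmapsto\;(X\star\nabla^r\kappa)_{x,\ldots,x}.
 $$
 We view a symbol $\sigma=(\sigma^T,\sigma^R)$ as a pair of $2$--forms on $V$ with polynomial coefficients, and denote the space of symbols of degree $r$ by $\h^r$.

 \begin{Lemma}[Properties of Symbols]
 \hfill\label{symb}\break
  For $0\leq r\leq s$ the map $\sigma_r$ identifies $\h_{r-1}/\h_r$ with $\h^r$ and is equivariant under $\h_r$. For $r\geq1$ the partial derivative of $\sigma_r(X)$ in direction $y$ is $r\,\sigma_{r-1}(D_yX)$. Moreover:
  \begin{enumerate}
   \item[(a)] Every symbol $\sigma$ is closed. It vanishes if $\sigma_x(x,u)=0$ for all $x,u$.
   \item[(b)] If $r<s$, then $\sigma^T_x(x,u)$ or $\sigma^R_x(x,u)x$ is nonzero for some $\sigma\in\h^r$ and $x,u\in V$.
  \end{enumerate}
 \end{Lemma}

 \proof
 For $X\in\h_{r-1}$ we have $(X\star\nabla^r\kappa)_{y_1,\ldots,y_r}=(D_{y_r}\cdots D_{y_1}X)\star\kappa$. By (\ref{ric}) the commutator of two directional derivatives maps $\h_{j-1}$ to $\h_{j-2}$ for $2\leq j\leq s$. Hence this expression is symmetric in $y_1,\ldots,y_r$, which implies the first assertions.

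 Applying $X\in\h_0$ to the Bianchi identities shows that $\sigma_1(X)$ is closed. For $\sigma\in\h^r$ all partial derivatives of $d\sigma$ of order $r-1$ therefore vanish, so $d\sigma=0$. Cartan's formula for the Euler vector field completes (a).

 Suppose (b) fails and take $0\neq\sigma\in\h^{r+1}$. Both expressions vanish for all partial derivatives of $\sigma$, hence for $\sigma$ itself. Thus $\sigma^T=0$ by (a). Differentiating $\sigma^R_x(x,u)x=0$ gives $\sigma^R_x(y,u)x+\sigma^R_x(x,u)y=0$, while $(d\sigma^R)_x(y,x,u)x=0$ reduces to $(r+1)\sigma_x^R(u,y)x=0$. So $\sigma^R_x(x,u)=0$, contradicting (a).
 \qed

 Let $P\subset V$ and $\Phi\subset V^*$ be subspaces of dimensions $k$ and $l$; we call $(P,\Phi)$ a pair of type $(k,l)$. Restricting a symbol to this pair means taking the base point and all arguments in $P$ and pairing the resulting vector with $\Phi$. Let $h_r(P,\Phi)$ be the dimension of the restriction of $\h^r$, and put $j(X):=(X|_P,X^*|_\Phi)$.

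 \begin{Lemma}[Counting Symbols]
 \hfill\label{count}\break
  Every pair of type $(k,l)$ satisfies
  $$
   \dim j(\h_s)\;+\;\sum_{r=0}^sh_r(P,\Phi)\;\leq\;(k+l)\,n-kl.
  $$
  In particular $s\leq3n-2$ for $n\geq2$.
 \end{Lemma}

 \proof
 The restriction of $X\star\nabla^r\kappa$ depends only on $j(X)$, because $X$ acts on one slot at a time. Hence $h_r\leq\dim j(\h_{r-1})-\dim j(\h_r)$, and $\dim j(\End V)=(k+l)n-kl$. For a generic pair of type $(2,1)$, Lemma \ref{symb}(b) gives $h_r\geq1$ for all $r<s$.
 \qed

 We also need a standard fact about prolongations.

 \begin{Lemma}[Prolongation of a Line]
 \hfill\label{prol}\break
  If the partial derivatives of a space of homogeneous polynomial maps of degree $r\geq2$ span a line, then this space is $\R\,\theta^r\tau$ for a linear form $\theta$ and a constant $\tau$. Hence, if a graded space closed under partial derivatives has dimension at least two in degree $r$, the same holds in the degrees $1,\ldots,r$.
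 \end{Lemma}

 \proof
 Let $\rho$ span the line. The differential of a nonzero element of the space is $\theta\otimes\rho$ for some $\theta\neq0$. Then $\theta\wedge d\rho=0$, so $\rho=\theta^{r-1}\tau$. Thus $\rho$ determines $\theta$ up to scale.
 \qed

\section{Endomorphisms Commuting to High Order}
\label{com}
 In this section $\F$ is a field of characteristic zero with a derivation, and $M$ is an $\F$--vector space of dimension $d$ with an additive map $\D:M\to M$ satisfying the Leibniz rule. We extend $\D$ to $M^*$ and $\End M$ and write $P^{(a)}:=\D^aP$. A submodule is a $\D$--stable subspace, and $M(v)$ is the submodule generated by $v$. For vectors as well as endomorphisms $v$ we have
 \begin{equation}\label{leib}
  P\,v^{(j)}\;=\;\sum_{a=0}^j(-1)^a\binom ja\,\big(P^{(a)}v\big)^{(j-a)}.
 \end{equation}
 From now on the word \emph{bounded} and the symbol $O(1)$ refer to absolute constants.

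 \begin{Lemma}[Persistent Eigenvectors]
 \hfill\label{line}\break
  If $P^{(a)}v\in\F v$ for all $a\leq k:=\dim M(v)$, then $P$ acts on $M(v)$ as a scalar.
 \end{Lemma}

 \proof
 The vectors $v,\ldots,v^{(k-1)}$ form a basis of $M(v)$, and we may assume $Pv=0$. Suppose that $a\leq k$ is minimal with $P^{(a)}v\neq0$. By (\ref{leib}) the coefficient of $v^{(k-a)}$ in $Pv^{(j)}$ vanishes for $j<k$, but not for $j=k$, which is impossible. So no such $a$ exists, and $PM(v)=0$.
 \qed

 The \emph{commutation order} of $X,\Theta\in\End M$ is the least $m$ such that $\tau:=[X,\Theta^{(m)}]\neq0$. By the Leibniz rule $[X^{(a)},\Theta^{(b)}]$ vanishes for $a+b<m$ and equals $(-1)^a\tau$ for $a+b=m$. The order does not change if we interchange $X$ and $\Theta$, add scalars to them, or pass to $M^*$.

 \begin{Proposition}[Pairs of Nearly Maximal Commutation Order]
 \hfill\label{pair}\break
  Let $d$ be sufficiently large and suppose $2d-7\leq m<\infty$. Put $B:=\langle X,\ldots,X^{(m)}\rangle$.
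  \begin{enumerate}
   \item[(i)] We have $m\leq2d-5$.
   \item[(ii)] There are no $H\in\End M$ and $e\in\{1,2\}$ with $[H,\Theta^{(j)}]=(j+e)\Theta^{(j)}$ for all $j\leq m$.
   \item[(iii)] If $m\geq2d-6$, then $\tau=z\otimes\eta$ with $\eta(z)=0$, and $\F z$ and $\F\eta$ are submodules. The spaces
   $$
    B^1:=B\cap(\F\,\id+z\otimes z^\perp),\qquad B^2:=B\cap(\F\,\id+\ker\eta\otimes\eta)
   $$
   have dimension at least $m+3-d$, and $B\cap(\F\,\id+\F\tau)=0$.
  \end{enumerate}
 \end{Proposition}

 \proof
 Whenever $\phi\tau u\neq0$ for $u\in M$ and $\phi\in M^*$, the matrix
 \begin{equation}\label{gram}
  \phi\,[X^{(a)},\Theta^{(b)}]\,u\;=\;(\phi X^{(a)})(\Theta^{(b)}u)-(\phi\Theta^{(b)})(X^{(a)}u),\qquad0\leq a,b\leq m,
 \end{equation}
 is invertible. Hence the pairs $(X^{(a)}u,\phi X^{(a)})$ are independent, and so are the pairs $(\Theta^{(b)}u,\phi\Theta^{(b)})$. In particular $m<2d$, and each of the four families of vectors and covectors spans a subspace of codimension at most $6$.

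 \step{Step 1: The chain of centralizers.}
 Let $\cC_r$ be the associative algebra of endomorphisms commuting with $\Theta,\ldots,\Theta^{(r)}$, and let $\cS_r:=[\cC_{r-1},\Theta^{(r)}]\cong\cC_{r-1}/\cC_r$. The Leibniz rule gives $\D\cC_r\subset\cC_{r-1}$ and $\cS_{r+1}\subset\cS_r$.

 Suppose $\dim\cS_r\geq2$ with $r\leq m$. For generic $u,u',\phi,\phi'$ one of the maps
 $$
  S\mapsto(\phi Su,\phi Su'),\qquad S\mapsto(\phi Su,\phi'Su)
 $$
 has rank two on $\cS_r$. Otherwise the kernel of $S\mapsto\phi Su$ would be independent of generic $u$ and $\phi$, and hence zero. The map in question has rank two on $\cS_0,\ldots,\cS_r$ and is nonzero on $\cS_m$. Its value on $[P,\Theta^{(b)}]$ depends only on three of $Pu,Pu',\phi P,\phi'P$. Counting as in Lemma \ref{count} gives $(m+1)+(r+1)\leq3d$, so $r\leq d+5$.

 Therefore $\cS_{d+6}=\F\tau$. This line is stable under multiplication by $\cC_{d+6}$ from both sides, and $\cC_{d+6}$ contains $X^{(a)}$ for all $a\leq J:=d-14$.

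 \step{Step 2: $X$ acts as a scalar on some nonzero submodule.}
 Let $\bar m\geq m$ be maximal with $\cS_{\bar m}\neq0$. Then $\cC:=\cC_{\bar m}$ is $\D$--stable. Choose $\bar X\in\cC_{\bar m-1}\setminus\cC$ and put $\cL_j:=\cC+\langle\bar X,\ldots,\bar X^{(j)}\rangle$. By Step 1 we have $X\in\cL_{\bar m-m}$, so it suffices to find a nonzero submodule on which $\bar X$ and $\cC$ act by scalars.

 Fix $0\neq z\in\im\tau$. For $j\leq J$ the space $\cL_j=\cC_{\bar m-1-j}$ is an algebra preserving $\F z$. By Lemma \ref{line} the algebra $\cC$ acts on $M(z)$ by scalars; let $\cC_\circ$ be the kernel of this action. Normalize $\bar Xz=0$. We are done if $\bar XM(z)=0$. Otherwise let $k\geq1$ be minimal with $y:=\bar Xz^{(k)}\neq0$. Then $\bar X^{(a)}z^{(j)}$ vanishes for $a+j<k$ and equals $\pm y$ for $a+j=k$. This triangular pattern shows:
 \begin{equation}\label{tri}
  P\in\cL_{k-1},\quad Pz=\ldots=Pz^{(k-1)}=0\qquad\Longrightarrow\qquad P\in\F\bar X+\cC_\circ.
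 \end{equation}

 Suppose $k<J$. By (\ref{leib}) we have $y\in\F z$ and $\bar Xz^{(k+1)}\equiv(k+1)\D y$ modulo $\F z$. Hence $\bar X^{(k-1)}\bar X\in\cL_{k-1}$ kills $z,\ldots,z^{(k)}$, but not $z^{(k+1)}$. This contradicts (\ref{tri}), so $k\geq J$.

 We claim that $\bar X^{(a)}\bar X\in\F\bar X+\cC_\circ$ for all $a\leq d$. Write $a=p+q$ with $0\leq p,q<J$. By induction on $a$ and (\ref{leib}), $\bar X^{(a)}\bar X\equiv\pm\bar X^{(p)}\bar X^{(q)}$ modulo $\cL_q$. So $\bar X^{(a)}\bar X\in\cL_{J-1}$, and (\ref{tri}) proves the claim. Similarly $\cC\bar X\subset\F\bar X+\cC_\circ$. Evaluating on $z^{(k)}$ shows that $\cC$ and $\bar X,\ldots,\bar X^{(d)}$ preserve $\F y$. By Lemma \ref{line} the submodule $M(y)$ is as required.

 \step{Step 3: The image of $\tau$ generates a small submodule.}
 By Step 2 we may subtract a scalar from $X$ so that the submodule $M_0:=\bigcap_a\ker X^{(a)}$ is nonzero. It has dimension at most $6$, because all $\phi X^{(a)}$ vanish on it. The chain of partial intersections is stationary from its first equality on, so the indices $a\leq d<m$ suffice. Hence $\Theta$ preserves $M_0$.

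 The pair induced on $M/M_0$ has commutation order at least $m$. If this order is finite, the quotient has dimension at least $d-3$ and we repeat the argument. We end with an invariant submodule of dimension at most $9$ modulo which the order is infinite. Consequently the submodule $Z$ generated by $\im\tau$ has dimension at most $9$. By Step 1 and Lemma \ref{line}, $X$ acts on $Z$ as a scalar. By symmetry so does $\Theta$. Dually, the largest submodule $M_1\subset\ker\tau$ has codimension at most $9$, and $X$ and $\Theta$ induce scalars on $M/M_1$.

 \step{Step 4: Proof of (i).}
 Normalize $X$ and $\Theta$ to vanish on $Z$. Suppose that $X$ induces a nonzero scalar on $M/M_1$. Let $M=M'\oplus M''$ be the Fitting decomposition, with $X$ invertible on $M'$ and nilpotent on $M''$. Then $Z\subset M''\subset M_1$, so in (\ref{gram}) we can take $u\in M'$ and $\phi|_{M'}=0$. For $b<m$ the $\Theta^{(b)}$ preserve the decomposition. Thus $m$ independent pairs $(\Theta^{(b)}u,\phi\Theta^{(b)})$ lie in a space of dimension $d$, which is absurd. The same applies to $\Theta$.

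 Hence the spans $\cA$ of all $\Theta^{(b)}$ and $\cB$ of all $X^{(a)}$ kill $Z$ and map $M$ into $M_1$. In particular $Z\subset M_1$. Fix $u,\phi$ with $\phi\tau u\neq0$ and put $\Lambda:=M_1/Z$. An element $P$ of $\cA$ or $\cB$ defines
 $$
  v(P):=Pu+Z\in\Lambda,\qquad\lambda(P):=\phi P|_{M_1}\in\Lambda^*,\qquad P_\Lambda\in\End\Lambda.
 $$
 The pairing (\ref{gram}) depends only on $v$ and $\lambda$, so $m+1\leq2\dim\Lambda\leq2d-4$. This proves (i).

 The pairs induced on $M/Z$ and on $M_1$ have order at least $2d-6$. By (i) in smaller dimension their order is infinite. So the commutators $[\cB,\cA]$ map $M$ to $Z$ and kill $M_1$. It follows that the span $\cA\cA$ of all products commutes with $\cB$.

 \step{Step 5: Proof of (ii).}
 We first show that $Z_2:=\cA\cA M$ has bounded dimension. For $P\in\cA\cA$ the pair $(Pu,\phi P)$ is orthogonal under (\ref{gram}) to $m+1$ independent pairs. So $\dim\cA\cA w\leq6$ for generic $w\in M$, and hence for all $w$. The space
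 $$
  U_0:=\{\,X'u\;|\;X'\in\cB,\ \lambda(X')=0\,\}
 $$
 has bounded codimension in $M$. Since $\phi\cA\cA X'u=\phi X'\cA\cA u=0$ for these $X'$, we have $\dim\cA U_0\leq6$. Therefore $M_2:=\cA M$ is a sum of boundedly many spaces $\cA w$, and $Z_2=\cA M_2$ has bounded dimension. Note that $M_2$ has codimension at most $6$. As in Step 3, the derivatives $\Theta^{(b)}$ with $b\leq d$ suffice to span the submodules $M_2$ and $Z_2$.

 Now let $H$ be as in (ii). Then $\Theta$ is nilpotent, so it is already normalized. Differentiating the hypothesis gives $[-\D H,\Theta^{(j)}]=\Theta^{(j+1)}$ for $j<m$. The same holds for the component $F$ of $-\D H$ in the generalized $1$--eigenspace of $\mathrm{ad}\,H$. This $F$ is nilpotent and preserves $M_2$ and $Z_2$. Consider
 $$
  \Theta^{(m)}\;=\;\sum_{i=0}^m(-1)^i\binom mi\,F^{m-i}\,\Theta\,F^i.
 $$
 A term vanishes unless $i<d$ and $m-i<d$. In that case both exponents are at least $d-6$, so $F^iM\subset M_2$ and $F^{m-i}Z_2=0$. Thus $\Theta^{(m)}=0$, a contradiction.

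 \step{Step 6: Proof of (iii).}
 If $m\geq2d-6$, then $\dim\Lambda=d-2$, so $Z=\F z$ and $M_1=\ker\eta$. The pairing between $\cB$ and $\cA$ has rank at least $2\dim\Lambda-1$. By Step 4, all $X'\in\cB$ and $\Theta'\in\cA$ satisfy
 $$
  X'_\Lambda\,v(\Theta')=\Theta'_\Lambda\,v(X'),\qquad\lambda(\Theta')\,X'_\Lambda=\lambda(X')\,\Theta'_\Lambda.
 $$
 We claim that $X'_\Lambda=0$ whenever $v(X')=0$ or $\lambda(X')=0$. This is clear if $v(\cA)=\Lambda$ and $\lambda(\cA)=\Lambda^*$. If $v(\cA)\neq\Lambda$, the rank condition forces the image of $\cA$ in $\Lambda\oplus\Lambda^*$ to be $v(\cA)\oplus\Lambda^*$, and it forces $v(\cB)=\Lambda$. The $\Theta'$ with $v(\Theta')=0$ then have $\Theta'_\Lambda=0$ and arbitrary $\lambda(\Theta')$, so all $X'_\Lambda$ vanish. The case $\lambda(\cA)\neq\Lambda^*$ is dual.

 For normalized $X$ the map $(v,\lambda)$ is injective on $B$. The kernels of $v$ and $\lambda$ in $B$ have dimension at least $m+1-(d-2)$, and by the claim they lie in $z\otimes z^\perp$ and $\ker\eta\otimes\eta$. Undoing the normalization only adds scalars.
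 \qed

\section{The Maximal Depth of a Triple}
\label{ext}
 The whole of this section is devoted to the following bound.

 \begin{Theorem}[Sharp Bound for the Depth]
 \hfill\label{upper}\break
  For sufficiently large $n$ no triple reaches depth $3n-9$.
 \end{Theorem}

 \noindent
 We argue by contradiction and fix a triple reaching depth $s:=3n-9$. Put $r_0:=n+7$. A subspace \emph{almost contains} another one if their intersection has bounded codimension in the latter.

 \begin{Lemma}[The Tail of the Filtration]
 \hfill\label{tail}\break
  There are $0\neq\theta\in V^*$ and $0\neq\tau=(\tau^T,\tau^R)\in\h^0$ with $\theta\wedge\tau=0$ and $\h^r=\R\,\theta^r\tau$ for $r_0\leq r\leq s$. The algebra $\h_{r_0}$ preserves $\R\theta$ and $\R\tau$, and $\h_s$ has bounded dimension.
 \end{Lemma}

 \proof
 If $h_{r_0}\geq2$ for a generic pair of type $(3,1)$ or $(2,2)$, then Lemmas \ref{symb}, \ref{count} and \ref{prol} give $s+r_0\leq4n-3$, which is false. So for generic $x,u,y,\phi,\phi'$ the restrictions of $\h^{r_0}$ to
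 $$
  (\langle x,u\rangle,\langle\phi\rangle),\qquad(\langle x,u,y\rangle,\langle\phi\rangle),\qquad(\langle x,u\rangle,\langle\phi,\phi'\rangle)
 $$
 have the same hyperplane as kernel. Exchanging one vector or covector at a time, we see that this hyperplane does not depend on the generic choice. By Lemma \ref{symb}(a) it is zero. Thus $\dim\h^{r_0}=1$, and the assertions on $\theta$ and $\tau$ follow from Lemmas \ref{prol} and \ref{symb}.

 Lemma \ref{count} for type $(2,1)$ gives $\dim\h_sx\leq7$ and $\dim\phi\h_s\leq7$ for generic and hence for all $x,\phi$. We use the usual maximal rank argument, compare \cite{f}. Let $x$ maximize $\dim\h_sx$. If $X\in\h_s$ kills $x$, then $Xy\in\h_s(x+ty)$ for all $t\neq0$, so $Xy\in\h_sx$ in the limit. Such $X$ are therefore determined by $\phi X$ for seven covectors $\phi$, and $\dim\h_s\leq7+49$.
 \qed

 Let $K:=\ker\theta$, fix $x_0$ with $\theta(x_0)=1$ and put $\partial:=D_{x_0}$. Choose $X_s$ of order $s$. Then $X_i:=\partial^{s-i}X_s$ has order $i$ and symbol in $\R\,\theta^i\tau$. We define
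 $$
  \e\;:=\;\h_s+\langle X_0,\ldots,X_s\rangle.
 $$
 This space has dimension $3n+O(1)$ and contains $\h_{r_0-1}$. By the \emph{orders} of a subspace of $\e$ we mean the orders $\leq s$ of its elements. Their number is the dimension of the subspace modulo $\h_s$.

 \begin{Lemma}[Invariance of $\e$]
 \hfill\label{inv}\break
  We have $L_\zeta\e\subset\e$ for all $\zeta\in K\oplus\h_{s-1}$. In particular $D_y(\e\cap\h_0)\subset\e$ for all $y\in V$.
 \end{Lemma}

 \proof
 Put $\e_i:=\h_s+\langle X_i,\ldots,X_s\rangle$. We show by descending induction on $i\leq r_0$ that $L_\zeta\e_i\subset\e_i$ for $\zeta\in K\oplus\h_{2r_0-i}$. This suffices, since $2r_0\leq s-1$. For $\e_{r_0}=\h_{r_0-1}$ it follows from Lemma \ref{tail}. Let $i\geq1$ and $\zeta\in K\oplus\h_{2r_0-i+1}$. As $X_i\in\h_0$, congruence (\ref{comm}) gives
 $$
  L_\zeta X_{i-1}\;\equiv\;\partial L_\zeta X_i-L_{\zeta'}X_i\quad\bmod\e_i,\qquad\zeta'\in(\R x_0+K)\oplus\h_{2r_0-i}.
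 $$
 By induction the right hand side lies in $\e_i+\partial\e_i=\e_{i-1}$.
 \qed

 We now bring in the geodesic flow. Let $\F$ be the field of rational functions on $V$ and $x\in V\otimes\F$ the tautological vector. Real subspaces are extended to $\F$ without change of notation; this does not alter their orders. Let $\delta$ be the derivation of $\F$ with $\delta x=-A_xx$, and put $\D:=\delta+A_x\star$ on tensors over $\F$. Then $\D x=0$, so $\D$ acts on
 $$
  M\;:=\;(V\otimes\F)/\F x,\qquad d:=\dim M=n-1.
 $$
 If $Xx=0$, then $\D X=\delta X-D_xX$ kills $x$ as well. Lemmas \ref{symb} and \ref{inv} therefore show:
 \begin{equation}\label{lower}
  X\in\e\text{ has order }i\in[1,s],\quad Xx=0\qquad\Longrightarrow\qquad\D X\in\e\text{ has order }i-1.
 \end{equation}
 Let $m\leq s$ be the largest order of an endomorphism $X$ over $\F$ with $Xx=0$. For $m<r\leq s$ we have $\h_{r-1}x\neq\h_rx$. So $m$ exists and
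 \begin{equation}\label{budget}
  3n-9\;=\;s\;\leq\;m+\dim\h_mx-\dim\h_sx.
 \end{equation}
 The contradiction will come from the three estimates $m\leq2n-7$, $\dim\h_sx\geq1$ and $\dim\h_mx\leq n-2$.

 By (\ref{budget}) we have $m\geq2d-7$. Fix $X$ of order $m$ with $Xx=0$. By (\ref{lower}) the space $B:=\langle X,\ldots,\D^mX\rangle$ lies in $\e$. We consider the operator $\Theta u:=T(x,u)$ if $\tau^T\neq0$, and the operator $\Theta u:=R_{x,u}x$ if $\tau^R\neq0$. If both components are nonzero, what follows applies to either choice. The derivative $\Theta^{(j)}$ is obtained by replacing $\kappa$ with $(\nabla^j\kappa)_{x,\ldots,x}$. Let $\tau_x$ be obtained by replacing $\kappa$ with $\tau$. Then $[X,\Theta^{(j)}]$ vanishes for $j<m$ and is a nonzero multiple of $\tau_x$ for $j=m$.

 The operator $\tau_x$ does not vanish on $M$. Indeed $\theta\wedge\tau=0$ gives $\tau(x,u)=\theta(x)\tau(x_0,u)$ for $u\in K$, which settles the first choice. For the second choice, vanishing on $M$ would make all $\tau^R_{x_0,u}$ scalars, one of them with nonzero trace. The $s+1$ linear forms $X'\mapsto\tr(X'\star\nabla^rR)_{x_0,\ldots,x_0;x_0,u}$, $r\leq s$, would then be independent. They depend only on $X'x_0$ and $X'u$, which contradicts $s\geq2n$.

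 So $X$ and $\Theta$ have commutation order $m$ on $M$, and Proposition \ref{pair} applies. An element $H\in\h_m$ with $Hx=x$ would satisfy the relations excluded in (ii), so $\dim\h_mx\leq n-1$. Together with (i) and (\ref{budget}) this gives
 \begin{equation}\label{mm}
  2n-8\;\leq\;m\;\leq\;2n-7,\qquad\dim\h_mx\;\geq\;n-2.
 \end{equation}
 In particular part (iii) is available. As $B$ acts faithfully on $M$, we regard $B^1$ and $B^2$ as subspaces of $\e$.

 \begin{Lemma}[The Invariant Flag]
 \hfill\label{flag}\break
  There are a real plane $Y\subset V^*$ with annihilator $U\subset V$ and a real vector $0\neq z\in U$ with the following properties. Let $\omega$ span $\Lambda^2Y$, let $\eta_x:=\omega(x,\cdot)$ and put
  $$
   \n_1:=z\otimes z^\perp,\qquad\n_2:=U\otimes Y,\qquad\z:=\n_1\cap\n_2=z\otimes Y.
  $$
  \begin{enumerate}
   \item[(a)] On $M$ we have $\tau_x\in\F\,z\otimes\eta_x$. The algebra $\h_{r_0}$ preserves $\R z$ and $Y$.
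   \item[(b)] Each of the spaces $\e$ and $\n_1+\n_2$ almost contains the other.
   \item[(c)] For all $y\in V$ we have $A_yz\in\R z$. There is $\psi\in V^*$ with $\psi(z)=0$ such that $A_yw\equiv\psi(w)y$ modulo $U$ for all $w\in U$.
   \item[(d)] The orders of $\e\cap(V\otimes\eta_x)$ are less than $n$. With boundedly many exceptions, all of $0,\ldots,n-1$ are orders of $\e\cap\n_2$.
  \end{enumerate}
 \end{Lemma}

 \proof
 Write $\tau_x=z_x\otimes\eta'_x$ on $M$. Impose one linear condition on each of $B^1$ and $B^2$ to remove the scalars, and specialize $x$ to a generic real vector. We obtain $B_x=B_x^1\oplus B_x^2\subset\e$ acting faithfully on $V/\R x$, with both summands of dimension $n-O(1)$ and
 $$
  B_xx=0,\qquad B_x^1V\subset\langle z_x,x\rangle,\qquad B^2_x(\ker\eta'_x)\subset\R x.
 $$
 Fix two generic vectors $x_1,x_2$. No nonzero element of $B^2_{x_1}$ kills $x_2$. Hence $B_{x_1}+B_{x_2}$ has dimension at least $3n-O(1)$ and almost contains $\e$. It maps a subspace $U_0$ of codimension at most two into a subspace $Z_0$ of dimension at most four.

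 Let $x\notin Z_0$ be generic. A subspace of bounded codimension in $B_x^1$ maps $U_0$ into $Z_0\cap\langle z_x,x\rangle$. This intersection must be a line, and we choose the representative $z_x$ in it. After boundedly many further linear conditions all of $V$ is mapped to this line. So $\e$ almost contains $z_x\otimes V^*$. In the same way $Z_0\cap\R x=0$ shows that $\e$ almost contains $V\otimes\eta'_x$.

 The covectors $\eta'_x$ span at least a plane, because $\eta'_x(x)=0$. Since $\dim\e=3n+O(1)$, they span exactly a plane $Y$, and all $z_x$ are proportional to a single vector $z$. For the same reason $Y$ and $\R z$ are the same for both choices of $\Theta$. Now $\eta'_x$ is proportional to $\eta_x$, and $\eta_x(z)=0$ gives $z\in U$. This proves (b) and the formula in (a). The line $\R\tau$ determines all $\ker\eta_x$ and all planes $\langle z,x\rangle$, hence $Y$ and $\R z$, which completes (a).

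 As $\F\eta_x$ is a submodule, $\omega(x,A_xw)=0$ for $w\in U$. This gives the congruence in (c) for some $\psi\in V^*$. As $z$ spans a submodule of $M$, we get $A_yz\equiv\psi(z)y$ modulo $\R z$. Now
 \begin{equation}\label{dz}
  D_y(z\otimes\lambda)\;=\;z\otimes\lambda A_y-A_yz\otimes\lambda-\lambda(y)A_z.
 \end{equation}
 Fix $y\notin\R z$ and apply this to all $z\otimes\lambda\in\e\cap\h_0$ with $\lambda(y)=0$. If $\psi(z)\neq0$, then $\e$ almost contains $y\otimes V^*$, contrary to (b). This proves (c).

 Finally $V\otimes\eta_x$ is $\D$--stable and kills $x$. By (\ref{lower}) the orders of its intersection with $\e$ form an initial segment of the nonnegative integers. Its length is at most $n$, and at least $n-O(1)$ by (b). This gives (d).
 \qed

 \begin{Lemma}[The Center Survives]
 \hfill\label{cent}\break
  We have $\z\subset\h_s$ and $A_z-z\otimes\psi\in\h_{s-1}$. Consequently $\dim\h_sx\geq1$ and $m=2n-7$.
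 \end{Lemma}

 \proof
 For $\alpha\in Y$ we can find $z\otimes\lambda\in\n_1\cap\h_0$ and $b\otimes\alpha\in\n_2\cap\h_0$ with $\lambda(b)=1$. Their bracket is $z\otimes\alpha$, so $\z\subset\h_0$.

 Next we show $\z\cap\h_{r_0}\neq0$. The algebra $\m:=\h_{r_0}\cap(\n_1+\n_2)$ has bounded codimension in $\h_{r_0}$, and $[\m,\m]\subset\z$. Suppose that $\m$ is abelian. Then the stabilizer of $x$ in $\m$, which has dimension at least $n-O(1)$, kills $\m x$. By (\ref{mm}) the space $\m x$ has bounded codimension in $U$, and $\m U\subset\R z$. So a subspace of dimension at least $n-O(1)$ in $\m$ kills both $U$ and $x$, and thus lies in $V\otimes\eta_x$. By Lemma \ref{flag}(d) it lies in $\h_s$, contradicting Lemma \ref{tail}.

 Put $A^\circ:=A_z-z\otimes\psi$. By (\ref{dz}) and Lemma \ref{flag}(c), $D_y(z\otimes\alpha)\equiv-\alpha(y)A^\circ$ modulo $\z$ for $\alpha\in Y$. Suppose $\z\subset\h_{r-1}$ with $1\leq r\leq s$. If $A^\circ\notin\h_{r-1}$, then $\z\cap\h_r=0$. For $r\leq r_0$ we have just excluded this, and for $r>r_0$ it contradicts $\dim\h^r=1$. So $A^\circ\in\h_{r-1}$ and $\z\subset\h_r$, and the first assertion follows by induction. Now (\ref{budget}) gives $s\leq m+n-2$, which by (\ref{mm}) forces $m=2n-7$.
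 \qed

 It remains to gain one more dimension in $\h_mx$. For this we need exact invariance properties of $\e$.

 \begin{Lemma}[$\e$ is a Lie Algebra]
 \hfill\label{lie}\break
  The space $\e$ is a Lie algebra, it is stable under all $D_y$, and it contains $\n_1$. The orders of $\n_1$ are $0,\ldots,n-4$. The subalgebra $\e\cap\h_1$ preserves $\R\theta$ and $\R\tau$.
 \end{Lemma}

 \proof
 By (\ref{dz}) and Lemma \ref{cent},
 \begin{equation}\label{dn}
  D_y\,\n_1\;\subset\;\n_1+\h_{s-1}\qquad\text{for all }y\in V.
 \end{equation}
 So the orders of $\e\cap\n_1$ form a nonempty initial segment. In particular $\e=(\e\cap\h_0)+(\e\cap\n_1)$, and $\a:=\e+\n_1$ is stable under all $D_y$. By (\ref{coc}) the set of $H\in\a$ with $[H,\a]\subset\a$ is stable under all $D_y$ as well. It contains $\h_{s-1}$ and hence $\e$, so $[\e,\a]\subset\a$.

 Let $q:=\dim\a/\e=O(1)$. Then $\a\cap\h_q\subset\e$. Otherwise $\a$ would have two independent symbols in some degree $r>q$, hence by Lemma \ref{prol} in all degrees $1,\ldots,r$, and its dimension would be too large. It follows that $\e\cap\h_{q+1}$ preserves the line of symbols $\R\,\theta^{q+1}\tau$, and thus $\R\theta$ and $\R\tau$. Applying this to an element $z\otimes\lambda$ with $\lambda\notin\R\theta$ gives $\theta(z)=0$.

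 Suppose that $X'\in\e\cap\h_{q+1}$ kills $x$ and acts on $M$ as $c\,\id+z\otimes\lambda+b\otimes\eta_x$, where $\lambda(x)=\lambda(z)=\eta_x(b)=0$. Then $\theta X'=0$. Choosing the representative $b$ in $K$ we obtain
 \begin{equation}\label{jord}
  X'\;=\;c\,\Big(\id-\frac{x\otimes\theta}{\theta(x)}\Big)\;+\;\big(z\otimes\lambda+b\otimes\eta_x\big).
 \end{equation}
 The two summands commute, so this is the Jordan decomposition of $X'$.

 Since $m=2d-5$, the space $B^1$ has dimension at least $n-3$. It thus contains an element $X'$ of order $r\geq n-4$, which has the form (\ref{jord}) with $b=0$. Stabilizers of tensors are closed under Jordan decomposition, so $z\otimes\lambda\in\a\cap\h_{r-1}\subset\e$. Its order is exactly $r$, because on $M$ it has the same commutator with $\Theta^{(r)}$ as $X'$. Hence $0,\ldots,n-4$ are orders of $\e\cap\n_1$. As $\dim\n_1/\z=n-3$, we conclude that $\n_1\subset\e$, that is $\a=\e$ and $q=0$.
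 \qed

 \begin{Lemma}[The Curvature Term]
 \hfill\label{anom}\break
  For all $w,y\in V$ we have $\tau^R_{w,y}-A_{\tau^T(w,y)}\in\h_{s-1}$. If $\theta\in Y$, then all $A_y$ preserve $U$.
 \end{Lemma}

 \proof
 We have $\tau=(z\otimes\lambda)\star\kappa$ for all $\lambda$ in an affine hyperplane of $z^\perp$. Such a $\lambda$ can be chosen to vanish on three given generic vectors. Hence $\tau^T(w,y)$ and $\tau^R_{w,y}v$ always lie in $\R z$. By Lemma \ref{flag}(a) we get $\tau^T\in\R\,\omega\otimes z$ and $\tau^R_{x,u}x=g(x)\omega(x,u)z$ with a linear form $g\in V^*$. Because $\theta\wedge\tau=0$, the values of $\tau^R$ are the endomorphisms $\rho(u):=\tau^R_{x_0,u}$ with $u\in K$, and
 $$
  \theta(x)\,\rho(u)x\;=\;g(x)\,\omega(x,u)\,z.
 $$
 If $\theta\notin Y$, then $\tau^T=0$ and $g\in\R\theta$. So $\rho(u)\in\z$ and we are done.

 Let $\theta\in Y$. Then $\rho(u)\in\R\,z\otimes g$, and by Lemma \ref{cent} it suffices to show that $g$ and $\psi$ vanish on $U$. The algebra $\e\cap\h_1$ preserves $\R g$, so $g(z)=0$ just as for $\theta$. Let $b\in U$. By Proposition \ref{pair}(iii) the space $B^2$ maps onto $\ker\eta_x/\langle x,z\rangle$. Correcting a suitable element of $B^2$ by an element of $\n_1$ killing $x$, we find $X'\in\e\cap\h_2$ of the form (\ref{jord}) with this $b$. From $\theta X'=0=\theta\,\D X'$ we get $(\theta A_x)X'=0$. So $g$ and $\theta A_x$ are eigenvectors of the transpose of $X'$, and they are killed by its nilpotent part. Both vanish on $z$, so both vanish on $b$. Since $\theta(A_xb)=\psi(b)\theta(x)$, this proves the lemma.
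 \qed

 \begin{Lemma}[Action on the Plane]
 \hfill\label{plane}\break
  For $w\in U\cap K$ and $H\in\h_{s-1}$ the endomorphism $G:=A_w+H$ acts on $Y$ as a scalar.
 \end{Lemma}

 \proof
 We realize $L:=L_{(w,H)}$ as a first order differential operator. Choose a linear form $\varepsilon$ on $\End V$ with $\varepsilon(\h_0)=0$ and $\varepsilon(X_0)=1$. The map
 $$
  X'\;\longmapsto\;f_{X'}:=\sum_{j<s}\varepsilon(\partial^jX')\,\frac{t^j}{j!}
 $$
 identifies $\e/\h_{s-1}$ with $\cF:=\R[t]/(t^s)$ and turns orders into vanishing orders. Let $\zeta_0:=(w,H)$ and $\zeta_{l+1}:=\zeta_l'$, as in (\ref{comm}) with $y=x_0$. Then $\zeta_l=(w_l,H_l)$ with $H_l\in\h_{s-1-l}$. Since $\e\star\kappa=\R\tau$, Lemma \ref{anom} allows us to drop the last two terms of (\ref{comm}) on $\e$. By induction on $j<s$,
 $$
  \partial^jLX'\;\equiv\;\sum_{l=0}^j\binom jl\,L_{\zeta_l}\partial^{j-l}X'\quad\bmod\h_{s-1-j}\qquad\text{for }X'\in\e.
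 $$
 The operator $L_{\zeta_l}-\theta(w_l)\partial$ maps $\e\cap\h_0$ into $\h_0$. So on $\e$ we have $\varepsilon L_{\zeta_l}=\theta(w_l)\,\varepsilon\partial+\mu_l\,\varepsilon$ with $\mu_l\in\R$. Therefore $L$ acts on $\cF$ as
 $$
  v(t)\frac d{dt}+\mu(t),\qquad v=\sum_{l<s}\theta(w_l)\frac{t^l}{l!},\qquad\mu=\sum_{l<s}\mu_l\frac{t^l}{l!},\qquad v(0)=0.
 $$
 By Lemma \ref{flag} the endomorphism $G$ preserves $U$ and $Y$, and $L=[\,\cdot\,,G]$ on $\n_2$. Together with (\ref{dn}) this shows that $L$ preserves the images $\cF_1$ of $\n_1$ and $\cF_2$ of $\e\cap\n_2$. Their sum has bounded codimension in $\cF$.

 Suppose $v'(0)\neq0$. Then $L$ has distinct eigenvalues, so an invariant subspace is determined by its orders. By Lemma \ref{flag}(d) the space $\cF_2$ almost contains $\cF_1$. This is impossible, since $\dim\cF_2\leq2n$.

 So $L_0:=L-\mu_0$ is nilpotent on $\cF$. Unless it vanishes, $L_0t^i=(ai+b)t^{i+k}+\ldots$ for some $k\geq1$ and $(a,b)\neq(0,0)$. The orders of $\cF_1$ are the numbers below $\ell:=n-3$. Hence $ai+b=0$ whenever $0\leq i<\ell\leq i+k<s$. For $2\leq k\leq s-2$ there are two such $i$, which is impossible.

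 If $k=1$, the only zero of $ai+b$ is $\ell-1$, so $L_0^n$ has rank at least $s-\ell-n=n-6$. On the other hand $\dim\cF_1<n$, and the Jordan blocks of $[\,\cdot\,,G]$ on $U\otimes Y$ have size at most $n-1$. So $L_0^n$ kills $\cF_1+\cF_2$, a contradiction.

 Thus $L_0$ has rank at most one on $\cF$, and $[\,\cdot\,,G]-\mu_0$ has bounded rank on $\n_2$. If $\alpha G\notin\R\alpha$ for some $\alpha\in Y$, this operator would be injective on $U\otimes\alpha$. Hence $G$ is a scalar on $Y$.
 \qed

 \noindent\textbf{Proof of Theorem \ref{upper}:}\quad
 We first show that a real $H\in\h_m$ acting on $Y$ as a scalar satisfies $\theta H=0$. Otherwise $H$ has distinct eigenvalues on the symbols $\theta^i\tau$, $i\leq m$, so $\mathrm{ad}\,H$ has distinct eigenvalues on $\e/\h_m$. On $U\otimes Y$ it has at most $n$ different eigenvalues. Hence the image of $\e\cap\n_2$ in $\e/\h_m$ has dimension at most $n$. By Lemma \ref{flag}(d) it almost contains the image of $\n_1$. This contradicts Lemma \ref{flag}(b), as $\dim\e/\h_m=2n-6$.

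 Next we show by descending induction that $\h_r$ acts on $Y$ by scalars for $m\leq r\leq s-1$. For $r=s-1$ this is Lemma \ref{plane} with $w=0$. Choose $y$ with $\theta(y)=1$, and take $y\in U$ if $\theta\notin Y$. Then $A_y$ preserves $U$, by Lemma \ref{flag}(c) or by Lemma \ref{anom}.

 Let $r>m$ and let $H\in\h_r$ be a scalar on $Y$. Then $\theta H=0$, and the scalar is zero if $\theta\in Y$. In both cases $Hy\in U\cap K$. Hence $D_yH=[H,A_y]-A_{Hy}$ acts on $Y$ like $-A_{Hy}$, which is a scalar by Lemma \ref{plane}. Since $\h_{r-1}=\h_r+D_y\h_r$, the induction is complete.

 We conclude that $\h_mx\subset\ker\theta\cap\ker\eta_x$ has dimension at most $n-2$. Now (\ref{budget}) and Lemma \ref{cent} give the contradiction
 $$
  3n-9\;\leq\;(2n-7)+(n-2)-1\;=\;3n-10.
 $$
 \qed

\section{Examples with Maximal Singer Invariant}
\label{exa}
 The examples are left invariant torsion free connections on solvable Lie groups. As in Meusers' family \cite{m} and in homogeneous plane waves \cite{bo}, a single endomorphism $F$ drives all covariant derivatives.

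 Let $n\geq4$, $\ell:=n-3$ and $V:=\R p\oplus\R q\oplus V_\circ\oplus\R z$ with $V_\circ=\R^\ell$. Denote by $\theta,\eta,z^*$ the coordinates along $p,q,z$. For $F\in\End V_\circ$, $e\in V_\circ$ and $\beta\in V_\circ^*$ we define
 \begin{align*}
  A_p&:=e\otimes\theta+p\otimes\eta+F+z\otimes\beta,&A_w&:=\beta(w)\,z\otimes\theta\quad(w\in V_\circ),\\
  A_q&:=p\otimes\theta+q\otimes\eta-z\otimes z^*,&A_z&:=0,
 \end{align*}
 and put $T:=0$ and $R:=Q$. Up to skew symmetry the only nonzero brackets are $\{p,w\}=Fw$ and $\{q,z\}=-z$. They define a Lie algebra, and $A$ is a left invariant torsion free connection with curvature $R$ on the corresponding group. So $(A,R,0)\in\M(\gl\,V)$. The nonzero components of the curvature are
 $$
  R_{p,q}=e\otimes\theta+z\otimes\beta,\qquad R_{p,w}=-z\otimes\big(\beta(Fw)\theta+\beta(w)\eta\big),\qquad R_{q,w}=-2\beta(w)\,z\otimes\theta.
 $$

 \begin{Lemma}[Orders in the Examples]
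 \hfill\label{ex}\break
  For $u,v\in V_\circ$ and $\lambda\in V_\circ^*$ the order $k$ of $X:=u\otimes\theta+v\otimes\eta+z\otimes\lambda$ is the vanishing order at $t=0$ of
  $$
   f_X(t)\;:=\;\lambda\big(\exp(tF)\,e\big)+\beta\big(\exp(-tF)\,(Fv-3u+tFu)\big).
  $$
  If $1\leq k\leq\infty$, the triple $(A+\theta\otimes X,R,0)$ satisfies the Bianchi identities and $(\mathrm E_r)$ for all $r<k$. If $k$ is finite, it violates $(\mathrm E_k)$.
 \end{Lemma}

 \proof
 The space $\z:=z\otimes\langle\theta,\eta\rangle$ stabilizes $R$ and is stable under all $D_y$, so it lies in every $\h_r$. The only component of $X\star R$ which can be nonzero is
 $$
  (X\star R)_{p,q}\;=\;[X,R_{p,q}]+R_{q,u}-R_{p,v}\;=\;\big(\lambda(e)-3\beta(u)+\beta(Fv)\big)\,z\otimes\theta.
 $$
 Modulo $\z$ we find $D_wX\equiv D_zX\equiv0$, $D_qX\equiv X$ and
 $$
  D_pX\;\equiv\;-Fu\otimes\theta+(u-Fv)\otimes\eta+z\otimes\lambda F.
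 $$
 So $D_p^jX\in\h_0$ if and only if $f_X^{(j)}(0)=0$, and (\ref{rec}) gives the first assertion.

 Since $X\in\h_{k-1}$, replacing $A$ by $A+\theta\otimes X$ does not change $\nabla^rR$ for $r\leq k$. It thus preserves the Bianchi identities and the algebras $\h_0,\ldots,\h_k$. All brackets of the new triple lie in $\ker\theta$, so its tensor $W$ is
 $$
  W_{x,y}\;=\;\theta(x)D_yX-\theta(y)D_xX\;\equiv\;\big(\theta(x)\eta(y)-\theta(y)\eta(x)\big)\,X\quad\bmod\z.
 $$
 It takes values in $\h_r$ for all $r<k$, but not in $\h_k$ if $k$ is finite.
 \qed

 \begin{Theorem}[Optimal Equations and Maximal Singer Invariant]
 \hfill\label{main}\break
  For every $n\geq4$ the numbers $N(n)$ and $S(n)$ lie between $3n-10$ and $3n-2$, and both equal $3n-10$ for all sufficiently large $n$. The same holds if only triples with $T=0$ are considered.
 \end{Theorem}

 \proof
 Suppose that no triple reaches depth $N+1$. Every solution of the Bianchi identities and $(\mathrm E_0),\ldots,(\mathrm E_N)$ then satisfies $\h_N=\h_{N+1}$. Its filtration is stationary from $\h_N$ on, so it has Singer invariant at most $N$ and solves all $(\mathrm E_r)$. Lemma \ref{count} and Theorem \ref{upper} now give the upper bounds.

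 For the lower bounds take $F=\mathrm{diag}(1,\ldots,\ell)$, and let all entries of $e$ and $\beta$ be $1$. Then $f_X$ runs through all linear combinations of
 $$
  \exp(jt),\qquad\exp(-jt),\qquad t\exp(-jt),\qquad1\leq j\leq\ell.
 $$
 These form the solution space of a linear differential equation of order $3\ell$ with constant coefficients. So some $f_X$ vanishes at $0$ to order exactly $3\ell-1=3n-10$. By Lemma \ref{ex} the torsion free triple $(A,R,0)$ has Singer invariant at least $3n-10$, and $(\mathrm E_{3n-10})$ is the first equation violated by $(A+\theta\otimes X,R,0)$.
 \qed

 The same family shows that linear growth of the degrees is a property of the variety itself, whatever equations are chosen.

 \begin{Remark}[Arbitrary Defining Equations]
 \hfill\break
  For $n\geq5$ every system of polynomial equations with real solution set $\M(\gl\,V)$ contains an equation of degree at least $n-4$.
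 \end{Remark}

 \proof
 Take $\beta=0$, let $F$ be the weighted shift $Fe_i=a_ie_{i+1}$, $Fe_\ell=0$, and put $e=e_1$ and $X=z\otimes e_\ell^*$. Then $f_X=a_1\cdots a_{\ell-1}\,t^{\ell-1}/(\ell-1)!$. The triple $(A+\theta\otimes X,R,0)$ is an affine function of the weights. By Lemma \ref{ex} it lies in $\M(\gl\,V)$ exactly if $a_1\cdots a_{\ell-1}=0$. Some equation of the system therefore restricts to a nonzero polynomial divisible by this product.
 \qed

\end{document}
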